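# On the Existential and Positive Theories of One-Step Rewriting

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the existential theory of one-step rewriting is decidable for all finite term rewriting systems.

The theory of one-step rewriting consists of the first-order sentences that hold of the relation "$x$ rewrites to $y$ in one step" on ground terms. Our procedure puts no condition on the rules. Formulas may also mention constructors, equality, several rewrite systems, normal forms and regular tree languages.

Our treatment of a rewrite step resembles Kuncak and Rinard's treatment of a relation lifted from leaves to terms: we push it through constructors and record the result in a base formula. For rewriting this process need not terminate, but we show that finitely many base formulas suffice. They become the predicates of a Horn program whose only tests are negative, and derivability in such programs is decidable.

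We also prove that the positive theory is undecidable, already for one fixed $\forall\forall\exists\exists$ sentence. The two results answer both questions of Problem 93 in the RTA list of open problems.

## 1 Introduction

Many questions about a term rewriting system concern its rewrite graph, whose vertices are the ground terms and whose arcs are the single rewrite steps. The first-order theory of this graph is decidable for ground rules [3]. It is undecidable in general [17], and remains so for very restricted systems [9, 16, 18].

This paper settles two fragments that these results leave open. Problem 93 of the RTA list [4] asks whether the *existential* fragment is decidable. It asks the same of the *positive* fragment, which allows all quantifiers but no negation. We answer yes to the first question and no to the second.

To our knowledge, the best earlier results are the following. Sentences that are both positive and existential are decidable, by a reduction [12] to stratified context unification [14]. With negation, decidability was known for systems whose variables all occur at depth one [1], and for linear systems satisfying certain non-overlap conditions [7]. The decidability of full context unification [5] does not by itself supply negation, because a negated step quantifies universally over contexts.

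Our approach has a parallel in the work of Kuncak and Rinard on structural subtyping [6]. They separate a term into its shape and its contents, and use constraints that count the leaves at which a relation holds. The count for a compound term is the sum of the counts for its arguments. Constraints can therefore be pushed through constructors until they bear only on the parameters of a normal form, called a base formula. If every rule replaces a constant by another constant, a rewrite step is a constraint of this kind: the two terms have the same shape and differ at exactly one leaf.

General rules cause two difficulties. They move, copy and erase subterms, so pushing a step through constructors can go on forever. Also, a negated step imposes disequations at unboundedly many positions, whereas a base formula of [6] contains finitely many. The paper makes the following contributions:

- we decide derivability in Horn programs over terms whose only tests are failures of pattern matching (Section 3);
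- we express rewrite steps and their negations by clauses that descend along a single path (Section 4.1);
- as the central step, we show that every solution of a base formula can be reached through base formulas of computably bounded size (Section 4.4);
- we conclude that the existential theory is decidable (Section 4.5);
- we show that the positive theory is undecidable (Section 5).

Apart from standard facts on unification and tree automata, the proofs use two published results: the decidability of term algebras and the undecidability of halting for two-counter machines.

## 2 Preliminaries

This section fixes notation and records a property of unification.

### 2.1 Terms and Unification

Let $\Sigma$ be a finite signature with at least one constant, and let $T$ be the set of ground $\Sigma$-terms. A *position* is a word of positive integers, and its *depth* is its length. A term is *linear* if no variable occurs in it twice. A *valuation* maps variables to $T$. A *system* is a finite conjunction of equations between terms.

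**Theorem 1** (Mal'cev [8, Chapter 23]; see also [6, Section 3.4]). *There is an algorithm that, given $\Sigma$ and a first-order sentence over $\Sigma$ and equality, decides whether the sentence holds in $T$.*

For a finite set $W$ of terms, let $\|W\|$ be the number of its members that are not variables. The following property is well known.

**Lemma 2.** *Let $W$ be finite and closed under subterms, and let $E$ be a unifiable system of equations between members of $W$. Then $E$ has a most general unifier $\mu$ such that $\mu(W)$ is closed under subterms and $\|\mu(W)\|\le\|W\|$.*

*Proof.* Run the usual unification algorithm. Deleting, orienting or decomposing an equation keeps all equations within $W$. Eliminating a variable applies $\theta=[x\mapsto s]$, where $s\in W$ does not contain $x$, and replaces $W$ by $\theta(W)$.

A subterm of $\theta(w)$ is either the image of a subterm of $w$, or a subterm of $s$, which $\theta$ fixes. So $\theta(W)$ is closed under subterms. Since $\theta(x)=\theta(s)$, every non-variable member of $\theta(W)$ is the image of a non-variable member of $W$. ∎

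### 2.2 Rewriting and Guards

A *rewrite system* $R$ is a finite set of pairs $l\to r$ of arbitrary terms. For $s,t\in T$ we write $s\to_R t$ if $s=C[\sigma l]$ and $t=C[\sigma r]$ for some rule $l\to r$ of $R$, valuation $\sigma$ and ground context $C$ with one hole. The predicate $\mathsf{nf}_R(s)$ says that there is no $t$ with $s\to_R t$.

The *mismatch* $\mathsf{mis}(\bar s;\bar p)$ says that the tuple $\bar s$ is not an instance of the tuple $\bar p$. We call $\bar p$ the *pattern* and regard its variables as bound. For example, $s\ne t$ is $\mathsf{mis}(s,t;z,z)$. A *guard* is a finite conjunction of mismatches. The guard

$$\nu_R(s,t)\ \equiv\ \bigwedge_{l\to r\,\in\,R}\mathsf{mis}(s,t;\,l,r)$$

says that $s$ does not rewrite to $t$ at the root.

## 3 Horn Programs with Guards

In this section we decide the problem to which we later reduce the existential theory. The descending-chain method that we use is known. Müller-Olm, Rüthing and Seidl [11] apply it to flow programs over terms with disequality tests. Seidl, Maneth and Kemper [15] combine it with an enumeration of invariants for recursive definitions over polynomial rings. We prove the version that we need.

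**Definition 3** (Guarded Program). A *guarded program* is a finite set of clauses

$$P(t_1,\dots,t_k)\ \leftarrow\ P_1(\bar y_1),\dots,P_r(\bar y_r),\ \gamma .$$

Here the $t_i$ are terms, $\gamma$ is a guard, and $\bar y_1\dots\bar y_r$ is a list of variables in which every free variable of the clause occurs exactly once. We write $L(P)$ for the set of ground tuples derivable for $P$.

A head may thus copy a variable, but a body cannot test two values for equality.

### 3.1 Shapes and Contents

Call a guard *plain* if it is a conjunction of negated systems. We obtain plain guards by splitting terms into shapes and contents at a fixed depth; a similar split appears in [6].

**Lemma 4.** *Given a guarded program with a nullary predicate $G$, one can compute a guarded program with plain guards that derives $G$ iff the given program does.*

*Proof.* Choose $d\geq 1$ greater than the depth of every position of every pattern. A *shape* is a linear term whose variables occupy exactly its positions of depth $d$. There are finitely many shapes up to renaming. A term with no variable at depth less than $d$ is an instance of exactly one shape, in exactly one way. Its *contents* are its subterms at depth $d$.

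For each predicate $P$ and each tuple $\bar\pi$ of shapes for its arguments, introduce a predicate $P_{\bar\pi}$ whose arguments are the contents. Take a clause, and a substitution $\rho$ that replaces its variables by shapes with pairwise disjoint fresh variables. After applying $\rho$, every argument of every atom has a shape and contents, so we can write the clause with the new predicates. The contents in the body are distinct variables, as Definition 3 requires.

Consider a mismatch $\mathsf{mis}(\rho\bar s;\bar p)$. No variable of $\rho\bar s$ occurs at a position of $\bar p$. If a symbol of $\bar p$ clashes with $\rho\bar s$, the mismatch is true. Otherwise it is equivalent to the negation of the system that equates subterms of $\rho\bar s$ lying at occurrences of the same variable of $\bar p$. So the guard becomes plain.

As $\rho$ varies, the ground instances of the new clauses correspond bijectively to those of the old clause, with equivalent guards. Hence derivations correspond. ∎

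### 3.2 Closed Sets

A subset of $T^k$ is *closed* if it is a finite union of solution sets of systems in the variables $x_1,\dots,x_k$. No auxiliary variables are allowed. Finite unions and intersections of closed sets are closed. So are their preimages under maps given by tuples of terms.

**Lemma 5.** *Every descending chain $Z_1\supseteq Z_2\supseteq\cdots$ of closed subsets of $T^k$ is eventually constant.*

*Proof.* We use induction on $k$. The case $k=0$ is clear, and we may assume $Z_1\ne T^k$. Write $Z_1$ as a finite union of solution sets $S_i$ of unifiable systems.

Since $S_i\ne T^k$, unification of the $i$-th system eliminates at least one variable, and it introduces none. So $S_i$ is the image of $T^{k_i}$, for some $k_i<k$, under a map given by terms. The preimages of the sets $Z_n$ under this map are eventually constant by induction. Hence $Z_n\cap S_i$ is eventually constant for each $i$, and so is $Z_n$. ∎

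It follows that every $L\subseteq T^k$ has a least closed superset, which we denote by $\overline L$.

**Proposition 6** (Derivability). *It is decidable whether a guarded program derives a given nullary predicate $G$.*

*Proof.* By Lemma 4, assume that all guards are plain. An *invariant* assigns a closed set to each predicate so that all clauses are true. Every invariant contains $L(P)$ for each $P$.

We claim that $P\mapsto\overline{L(P)}$ is an invariant. For a clause as in Definition 3, let

$$Z=\{(\bar y_1,\dots,\bar y_r)\mid \neg\gamma\ \text{ or }\ (t_1,\dots,t_k)\in\overline{L(P)}\}.$$

The set $Z$ is closed because $\gamma$ is plain, and it contains $L(P_1)\times\dots\times L(P_r)$. Fixing ground values for all blocks except $\bar y_i$ gives a closed set of values of $\bar y_i$. We may therefore replace the factors by their closures one at a time, and the product stays inside $Z$. This proves the claim.

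Thus $G$ is underivable iff some invariant assigns the empty set to $G$. We search in parallel for a derivation of $G$ and for such an invariant. Closed sets have finite descriptions, and Theorem 1 decides whether a candidate is an invariant. Exactly one search succeeds. ∎

## 4 The Existential Theory

We now consider existential sentences over $T$ whose atoms are $s=t$, $s\to_R t$, $\mathsf{nf}_R(s)$ and $s\in L$. Here $s,t$ are terms, $R$ is any rewrite system, and $L$ is any regular tree language, given by an automaton. Fix such a sentence. It mentions finitely many rewrite systems and languages.

### 4.1 Rewriting as a Lifted Relation

We describe every literal by clauses that push it through one constructor.

**Unary predicates** have defining clauses of the form

$$u(f(x_1,\dots,x_k))\ \leftarrow\ u_1(x_1),\dots,u_k(x_k),\ \gamma .$$

This is essentially the format of tree automata with disequality constraints [2]. We use three kinds of unary predicates.

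- For each language $L$, we take the states of a complete deterministic bottom-up automaton for $L$. The guards are empty.
- For $\mathsf{nf}_R$ and each $f$, all $u_i$ are $\mathsf{nf}_R$. The guard is the conjunction of $\mathsf{mis}(f(\bar x);l)$ over the rules $l\to r$ of $R$.
- The predicate $\mathsf{nl}_R(s)$ says that $s\to_R s$ fails. For each $f$, all $u_i$ are $\mathsf{nl}_R$, and the guard is $\nu_R(f(\bar x),f(\bar x))$.

**Edge predicates** are binary. Their defining clauses are *stop clauses* $q(l,r)\leftarrow\gamma$ and *descent clauses*

$$q\big(f(z_1,\dots,x,\dots,z_k),\ f(z_1,\dots,y,\dots,z_k)\big)\ \leftarrow\ q(x,y),\ \gamma .$$

In a descent clause, $x$ and $y$ stand in the same argument $i$, called the *direction*. This is the decomposition of a count in [6] for the case where the count is one: one argument carries the difference and the others agree. We use two edge predicates for each $R$.

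- The predicate $\to_R$ has a stop clause for each rule and a descent clause for each $f$ and $i$. All guards are empty.
- The predicate $s\mathrel{\#_R}t$ says that $s\ne t$ and that $s\to_R t$ fails. Each of its clauses has in its guard $\nu_R$ of the two head arguments. There is a descent clause for each $f$ and $i$, and a stop clause with head arguments $f(\bar x),g(\bar y)$ for each $f\ne g$. For each $f$ and $i<j$ there is also a stop clause with head arguments $f(\bar x),f(\bar y)$ and the additional guard $x_i\ne y_i\wedge x_j\ne y_j$.

These clauses define the stated relations, by induction on terms. Only $\#_R$ needs comment. If two distinct terms have different root symbols, or differ in two arguments, then any step between them is at the root. Otherwise they differ in exactly one argument, and any step below the root lies in that argument.

An *edge* is an atom $q(s,t)$ with $q$ an edge predicate, and $s,t$ are its *endpoints*. A *run* of a true ground edge is a derivation of it, which consists of instances of descent clauses followed by an instance of a stop clause. The *address* of the run is the word of its directions. The endpoints agree outside the address, which gives the next lemma.

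**Lemma 7.** *Let $q(s,t)$ have a run with address $p$. If $p$ is not a prefix of $w$, then $w$ is a position of $s$ iff it is a position of $t$.*

A *constraint* is a conjunction of equations, edges, unary atoms and a guard.

**Lemma 8.** *From the given sentence one can compute finitely many constraints such that the sentence is true iff one of them is satisfiable.*

*Proof.* Disequations are guards. Membership and non-membership in $L$ are disjunctions of states. Moreover,

$$\neg\,\mathsf{nf}_R(s)\iff\exists y.\ s\to_R y,\qquad \neg(s\to_R t)\iff s\mathrel{\#_R}t\ \vee\ (s=t\wedge\mathsf{nl}_R(s)).$$

Push negations to the atoms, apply these equivalences, and pass to disjunctive normal form. ∎

### 4.2 Base Formulas

A *label* is a set of unary predicates, read as their conjunction. The empty label holds of every term.

**Definition 9** (Base Formula). A *base formula* $\beta(\bar x)$ is a conjunction of a list of edges and one label for each variable occurring in these edges. The list $\bar x$ enumerates those variables. The *nodes* of $\beta$ are the subterms of its endpoints. Its *size* is the number of distinct nodes that are not variables.

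Up to renaming, there are finitely many base formulas with at most $m$ edges and size at most $n$, and we can list them. We allow the *empty* base formula, which has no edges and is true.

A base formula contains no guard. We keep guards outside it, together with the variables that no edge mentions. A *body* is a conjunction

$$\beta(\bar y)\wedge\lambda_1(y'_1)\wedge\dots\wedge\lambda_r(y'_r)\wedge\gamma ,$$

where $\beta$ is a base formula, the $\lambda_i$ are labels, $\gamma$ is a guard, and $\bar y,y'_1,\dots,y'_r$ lists all free variables without repetition.

**Proposition 10** (Constraint to Bodies). *Let $\psi$ be a constraint in variables $X$ whose equations have a most general unifier $\mu$. One can compute finitely many bodies in the variables of $\mu(X)$ such that:*

1. *the edges of each body are the images under $\mu$ of the edges of $\psi$;*
2. *the solutions of $\psi$ are exactly the valuations $\sigma'\circ\mu$, where $\sigma'$ solves one of the bodies.*

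*Proof.* Apply $\mu$ and delete the equations. While some unary atom has a non-variable argument, replace the atom by the disjunction of the right-hand sides of its defining clauses, instantiated to that argument. This terminates because the arguments get smaller.

Pass to disjunctive normal form. In each disjunct, collect the unary atoms on each variable of $\mu(X)$ into a label, and the mismatches into a guard. ∎

We call this operation *conversion*. If the equations are not unifiable, conversion produces no bodies.

### 4.3 Moves

**Definition 11** (Move). A *move* of a base formula $\beta(\bar x)$ chooses a nonempty set of its edges. For each chosen edge $q(s,t)$ it chooses a defining clause of $q$ with fresh variables, say with head $q(s',t')$. It replaces the edge by $s=s'$, $t=t'$ and the right-hand side of that clause, and converts the resulting constraint with unifier $\mu$. Each body $\delta$ obtained in this way gives the *move clause*

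$$\beta(\mu\bar x)\leftarrow\delta .$$

The base formula in $\delta$ is a *successor* of $\beta$.

A base formula has finitely many move clauses up to renaming. Each is a true implication. Each also has the form required by Definition 3, once we regard base formulas and labels as predicate symbols. A move never increases the number of edges.

**Example 12.** Let $R=\{g(a,z)\to a\}$, and let $\beta(x,w)$ be the edge $g(x,w)\to_R x$ with empty labels. Descent in direction 2 fails the occurs check. Descent in direction 1 sets $x=g(x',w)$ and leaves the edge $g(x',w)\to_R x'$. The stop clause sets $x=a$. Omitting the empty base formula, the move clauses are

$$\beta(g(x',w),w)\leftarrow\beta(x',w),\qquad\beta(a,w)\leftarrow\emptyset(w),$$

where $\emptyset$ is the empty label. The decomposition never ends, but it meets only one nonempty base formula.

Now fix a solution $\sigma$ of $\beta$ and a run for the value of each edge. A move *follows* these runs if it uses, for each chosen edge, the first clause of its run.

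For such a move, the runs extend $\sigma$ to the fresh variables. Proposition 10 then gives a body $\delta$ and a solution $\sigma'$ of $\delta$ with $\sigma\bar x=\sigma'\mu\bar x$. The edges of the successor inherit runs: an edge that was not chosen keeps its run, and an edge that descended loses its first clause. The total length of the runs decreases. We carry the solution and the runs along in this way whenever we iterate moves.

### 4.4 Bounding the Size of Base Formulas

Moves chosen carelessly can make base formulas grow without bound. We show how to avoid this. Cycles among the edges are the source of the difficulty, as they are in Schmidt-Schauß's algorithm [14]. That algorithm only needs to preserve one solution, whereas the guards force us to keep all solutions.

Fix $m\ge1$. Throughout this section, $\beta$ is a base formula with at most $m$ edges, equipped with a solution $\sigma$ and runs. Put

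$$b(n)=4n(8mn+3).$$

The *graph* of $\beta$ has the nodes of $\beta$ as vertices, and two kinds of arcs:

- a *child arc* labelled $i$ from $f(s_1,\dots,s_k)$ to $s_i$;
- a *link* in each direction between the two endpoints of each edge, labelled by the empty word.

The *trace* of a walk is the concatenation of its arc labels.

**Lemma 13.** *If a walk starts at a node $t$, and its trace $w$ contains no address as a factor, then $w$ is a position of $\sigma t$.*

*Proof.* We use induction on the number of arcs. The empty walk is clear. If the first arc is a child arc, apply the induction hypothesis to the rest of the walk. If it is a link to $t'$, then $w$ is a position of $\sigma t'$ by induction, and hence of $\sigma t$ by Lemma 7. ∎

**Lemma 14** (No Branching). *Let $\beta$ have size at most $n$, and let every address have length at least $b(n)$. If distinct variables $x$ and $y$ occur in a node $t$, then $t$ is not reachable from both $x$ and $y$.*

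*Proof.* Suppose that it is. The variables occur in $t$ at positions of depth at most $n$, and neither position is a prefix of the other. A shortest walk from either variable back to $t$ uses at most $n$ child arcs. So there are two closed walks at $t$ whose traces $w_1,w_2$ have length at most $2n$, and neither trace is a prefix of the other.

The words $A=w_1w_2$ and $B=w_2w_1$ are distinct and have the same length $\ell\le4n$. For $0\le j\le m\ell$, consider the infinite word

$$\xi_j=(A^jB)^\omega ,$$

divided into blocks of length $\ell$.

An address $p$ has length at least $\ell(2m\ell+3)$. Any occurrence of $p$ in $\xi_j$ therefore covers at least $2m\ell+2\ge2(j+1)$ whole blocks. Two of these blocks are $B$, and the gap between successive blocks $B$ determines $j$. Thus $p$ and the offset of the occurrence modulo $\ell$ determine $j$. So $p$ occurs in at most $\ell$ of the words $\xi_j$.

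There are at most $m$ addresses and there are $m\ell+1$ words $\xi_j$. Hence some $\xi_j$ contains no address. For every $k$, its prefix $(A^jB)^k$ is the trace of a walk from $t$. By Lemma 13 all these prefixes are positions of the finite term $\sigma t$, a contradiction. ∎

**Lemma 15** (Move without Growth). *Let $\beta$ be nonempty and have size at most $n$, where $n\geq1$. If every address has length at least $b(n)$, then some move follows the runs and leads to a successor of size at most $n$.*

*Proof.* Choose a strongly connected component $S$ of the graph that no arc enters from outside. If $S$ contains a node, it contains every node of which that node is a subterm. In particular, $S$ contains an endpoint. The two endpoints of an edge lie both inside $S$ or both outside it. Choose all edges in $S$ and follow their runs. All clauses used are descent clauses, since the addresses are nonempty.

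Call an endpoint *maximal* if it is not a proper subterm of any endpoint. Let

- $U$ be the set of maximal endpoints in $S$ that are not variables;
- $V$ be the set of non-maximal endpoints in $S$ that are variables.

Every member of $V$ occurs in some member of $U$. Since $S$ is strongly connected, Lemma 14 shows that no member of $U$ contains two members of $V$. Therefore $|V|\le|U|$.

We compute the unifier of the move in two stages. Each endpoint in $S$ is equated with at least one head argument, which is a function symbol applied to fresh variables. First let $\theta$ bind each variable endpoint in $S$ to one such head argument. Put

$$W=\{\theta(t)\mid t\text{ is a node, but not a maximal endpoint in }S\}\ \cup\ \{\text{fresh variables}\}.$$

The set $W$ is closed under subterms, and

$$\|W\|\le n-|U|+|V|\le n .$$

After applying $\theta$, each equation of the move has non-variable sides. Their root symbols agree, because the equations have a solution. Decomposing each equation once gives equations between members of $W$. Let $\mu'$ be the unifier for these equations given by Lemma 2. Then $\mu'\circ\theta$ is a most general unifier for the move.

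An endpoint of the successor is either the $\mu'$-image of a fresh variable, or $\mu'\theta(t)$ for an endpoint $t$ outside $S$. In both cases it belongs to $\mu'(W)$. This set is closed under subterms and $\|\mu'(W)\|\le n$, so the successor has size at most $n$. ∎

Let $c\ge1$ bound the number of non-variable subterms of the two head arguments of any defining clause of an edge predicate. Put

$$h(n)=n+c\,b(n).$$

**Proposition 16** (Bounded Decomposition). *Let $\beta$ have $j\le m$ edges and size at most $n$, where $n\ge1$. Some sequence of moves follows the runs, ends in the empty base formula, and passes only through base formulas of size at most $h^j(n)$.*

*Proof.* We use induction on $j$ and, for fixed $j$, on the total length of the runs. The case $j=0$ is trivial.

If every address has length at least $b(n)$, make the move of Lemma 15. It preserves $j$ and the bound $n$, and it shortens the runs.

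Otherwise some edge has a run with at most $b(n)$ clauses. Follow this run to its end, choosing only this edge at each move. Each such move increases the size by at most $c$: apply Lemma 2 to the set consisting of the nodes and the subterms of the head arguments. The size therefore stays at most $h(n)$, and we reach a base formula with $j-1$ edges. Apply the induction hypothesis with $h(n)$ in place of $n$. ∎

### 4.5 Conversion to a Guarded Program

We can now assemble the decision procedure.

**Theorem 17** (Decidability of the Existential Theory). *There is an algorithm that decides whether an existential sentence holds in $T$. The input consists of $\Sigma$ and the sentence, which may use function symbols, equality, the predicates $\to_R$ and $\mathsf{nf}_R$ for arbitrary finite rewrite systems $R$, and membership in regular tree languages.*

*Proof.* By Lemma 8 and Proposition 10, we obtain finitely many *initial* bodies such that the sentence is true iff one of them is satisfiable. Let $m\ge1$ bound their numbers of edges, let $n\ge1$ bound the sizes of their base formulas, and put $N=h^m(n)$.

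We construct a guarded program. Its predicates are a nullary predicate $G$, all labels, and all base formulas with at most $m$ edges and size at most $N$, taken up to renaming. Its clauses are:

1. $G\leftarrow\delta$, for each initial body $\delta$;
2. the empty base formula, as a fact;
3. $\lambda(f(\bar x))\leftarrow\delta$, for each label $\lambda$, each $f\in\Sigma$, and each body $\delta$ obtained by converting $\lambda(f(\bar x))$ in the variables $\bar x$;
4. all move clauses of these base formulas whose successor has size at most $N$.

Read $G$ as the given sentence, and give labels and base formulas their intended meanings. Then all clauses are true. So if $G$ is derivable, the sentence is true.

Conversely, let $\sigma$ solve an initial body with base formula $\beta(\bar x)$. By induction on terms, the clauses in items 2 and 3 derive every true ground label atom. Choose runs for the edges of $\beta$, and take the sequence of moves given by Proposition 16. Its move clauses all belong to the program.

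The sequence supplies a ground instance of each of these clauses, in which the guard and the label atoms are true. The base-formula atom on the right of each instance is the head of the next instance, and the last such atom is the fact in item 2. Reading the sequence backwards gives a derivation of $\beta(\sigma\bar x)$. A clause in item 1 then derives $G$.

Hence the sentence is true iff $G$ is derivable, and Proposition 6 decides this. ∎

**Corollary 18.** *For every finite rewrite system $R$, the existential and universal theories of $(T,\to_R)$ are decidable, uniformly in $\Sigma$ and $R$.*

## 5 The Positive Theory

In this section we show that one quantifier alternation makes the theory undecidable even without negation, equality or function symbols. Earlier undecidability proofs [9, 17, 18] also recognize properties of terms through small diagrams of rewrite steps. Here every error in an encoded computation must be witnessed by the *presence* of a diagram.

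Call a term *cyclic* if it lies on a closed walk of length three in the rewrite graph. Let $\Phi$ be the sentence

$$\forall x\,\forall y\,\exists u\,\exists v.\ \ (x\to u\wedge u\to v\wedge v\to x)\ \vee\ (y\to u\wedge u\to v\wedge v\to y)\ \vee\ (x\to u\wedge y\to u).$$

It says that any two non-cyclic terms have a common successor.

### 5.1 Histories and Tests

Let $M$ be a two-counter machine. It is undecidable whether $M$, started in state $q_0$ with both counters zero, reaches a given state $q_h\ne q_0$ [10]. In that case we say that $M$ *halts*.

Each transition has a source state, a target state, and equations relating the old counter values $o_1,o_2$ to the new values $n_1,n_2$. For the first counter, an increment has $n_1=s(o_1)$, a decrement has $s(n_1)=o_1$, and a zero test has $o_1=0$ and $n_1=0$. In each case $n_2=o_2$. The second counter is symmetric.

The *basic* symbols are the constants $0$ and $\mathsf{nil}$, a unary symbol $s$, and a ternary symbol $\tau$ for each transition. The *numerals* are the terms $s^k(0)$, ordered by $k$.

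*Histories* are defined inductively. The term $\mathsf{nil}$ is a history, and it ends in the initial configuration. Suppose that $H$ is a history and that $\tau$ leads from its last configuration to one whose counters are the numerals $a_1,a_2$. Then $\tau(a_1,a_2,H)$ is a history that ends in this new configuration.

A *test* is a triple $(\pi,a,b)$. Here $\pi$ is a linear basic term that is neither a variable nor a constant, and $a,b$ are built from $0$, $s$ and the variables of $\pi$. A ground term *fails* the test if it has a subterm $\sigma\pi$ for which $\sigma a$ and $\sigma b$ are numerals and $\sigma a<\sigma b$. We use the following tests.

1. The argument of $s$ and the first two arguments of a transition should have root $0$ or $s$. The third argument of a transition should have any other basic root. For each linear pattern $\pi$ with two basic symbols that violates one of these conditions, take $(\pi,0,s(0))$.
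2. Let $\pi=\tau(z_1,z_2,\rho)$, where $\rho$ is $\mathsf{nil}$ or $\tau'(z'_1,z'_2,z'_3)$. If the state in which $\rho$ ends is not the source of $\tau$, take $(\pi,0,s(0))$. Otherwise, write each equation of $\tau$ as $a=b$, using $z_1,z_2$ for the new values and $0,0$ or $z'_1,z'_2$ for the old values. Take both $(\pi,a,b)$ and $(\pi,b,a)$.

The next lemma is immediate from this list.

**Lemma 19.** *A basic ground term that fails no test is a numeral or a history. If $(\pi,a,b)$ is a test and $\sigma\pi$ is a subterm of a numeral or a history, then $\sigma a$ and $\sigma b$ are equal numerals.*

### 5.2 The Rewrite System

We add *auxiliary* constants $e^0,e^1,e^2$. For each test $(\pi,a,b)$, where $\pi$ has variables $\bar z$, we also add three auxiliary symbols $g^0,g^1,g^2$ of arity $|\bar z|+1$, specific to that test. Superscripts are taken modulo 3. The system $R_M$ has the following rules.

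| Name | Rule |
|---|---|
| open | $\pi\to g^0(\bar z,b)$ |
| close | $g^0(\bar z,a)\to\pi$ |
| rotate | $g^i(\bar z,w)\to g^{i+1}(\bar z,w)$ and $e^i\to e^{i+1}$ |
| cut | $s(z)\to0$ |
| erase | $f(\bar z)\to e^0$, for each basic $f$ other than a transition with target $q_h$ |

**Lemma 20.** *A ground term is non-cyclic iff it is a numeral or a history.*

*Proof.* A term containing an auxiliary symbol is cyclic, by three rotations. A basic term that fails a test is cyclic through an open step, a cut and a close step:

$$\sigma\pi\ \to\ g^0(\sigma\bar z,\sigma b)\ \to\ g^0(\sigma\bar z,\sigma a)\ \to\ \sigma\pi .$$

By Lemma 19, every non-cyclic term is therefore a numeral or a history.

For the converse we assign weights to terms. The symbol $s$ weighs 2, the other basic symbols weigh 1, and each $e^i$ weighs 0. The weights of arguments are added, except that $g^i(\bar t,t')$ has the weight of $\pi[\bar z\mapsto\bar t]$, so that $t'$ is ignored.

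Open, close and rotate steps preserve weight. A cut or erase step preserves weight if it occurs inside the last argument of some $g^i$, and decreases weight otherwise. Hence every step of a closed walk preserves weight.

Suppose that $x\to x_1\to x_2\to x$, where $x$ is a numeral or a history. Since $x$ has no auxiliary symbol, the first step is an open step. So

$$x_1=C[g^0(\sigma\bar z,\sigma b)]$$

has exactly one auxiliary occurrence. By Lemma 19, $\sigma a$ and $\sigma b$ are equal numerals.

The third step leaves no auxiliary symbol. Open, rotate and erase steps produce one, and a weight-preserving cut leaves the enclosing $g^i$. So the third step is a close step. A close step retains its context and a copy of the value of each variable. Therefore $x_2$ has exactly one auxiliary occurrence, and its superscript is 0.

Now consider the second step. An open or erase step would leave at least two auxiliary occurrences, a close step would leave none, and a rotation would give superscript 1. So the second step is a cut inside $\sigma b$. It turns the last argument of $g^0$ into a numeral smaller than $\sigma a$. The close rule then does not apply to $x_2$, a contradiction. ∎

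**Theorem 21** (Undecidability of the Positive Theory). *It is undecidable, given $\Sigma$ and $R$, whether $(T,\to_R)$ satisfies the positive sentence $\Phi$.*

*Proof.* We show that $R_M$ satisfies $\Phi$ iff $M$ does not halt.

Suppose that $M$ does not halt. By Lemma 20, no non-cyclic term has at its root a transition with target $q_h$. So every non-cyclic term rewrites to $e^0$ by an erase step, and $\Phi$ holds.

Suppose that $M$ halts. Let $x$ be a history ending in $q_h$, and let $y=0$. Both are non-cyclic by Lemma 20. The only successor of $y$ is $e^0$. A step from $x$ either keeps its root symbol or is an open step at the root, so $e^0$ is not a successor of $x$. Hence $\Phi$ fails. ∎

## 6 Conclusion

We have shown that the existential theory of one-step rewriting is decidable for arbitrary rules and that the positive theory is undecidable. The decision procedure decomposes steps along constructors, which resembles the decomposition of counts in [6]. The main new ingredient is Lemma 14: while all steps are far from completion, cycles in a base formula cannot branch. This keeps the decomposition finite, and a chain condition then handles the unboundedly many disequations that negation produces.

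Two questions remain. First, our procedure ends with a search for an invariant, and we give no bound on its complexity. Second, the rewrite system in Theorem 21 is part of the input, and its close rules need not be left-linear. We have not determined whether a single fixed system has an undecidable positive theory, or whether the positive theory is decidable for linear systems. Rewrite constraints are closely related to stratified context unification [13], and it would also be useful to know which negative constraints can be added to unrestricted context unification.
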